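\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\title{Sharp threshold for the Robin isoperimetric inequality in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we consider the lowest Robin eigenvalue with negative boundary parameter $-\beta$ on domains of the hyperbolic plane. We prove that geodesic discs maximize it among domains of given perimeter, for every value of the perimeter, if and only if $\beta\ge 2/3$. This answers a question of Celentano, Krej\v{c}i\v{r}\'{\i}k and Lotoreichik.
\end{abstract}

\noindent{\it Classification AMS $2020$}: 35P15, 58J50

\section{Introduction}
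Let $\Omega$ be a bounded connected Lipschitz domain of the hyperbolic plane $\HH$ of curvature $-1$, with outward unit normal $\nu$, and let $\beta>0$. The lowest eigenvalue of the Laplacian on $\Omega$ with the boundary condition $\partial_\nu v=\beta v$ is
\begin{equation}\label{min}
\lambda_\beta(\Omega)=\min_{0\ne v\in H^1(\Omega)}\frac{\int_\Omega|\nabla v|^2-\beta\int_{\partial\Omega}v^2}{\int_\Omega v^2}<0 .
\end{equation}

In Euclidean space, the maximization of $\lambda_\beta$ goes back to Bareket \cite{Ba}. At fixed volume, the ball is a local maximizer for every $\beta$ \cite{FNT}, although spherical shells do better when $\beta$ is large \cite{FK}. At fixed perimeter, the ball is the global maximizer for every $\beta$. This was shown in \cite{AFK} in the plane, in \cite{BFNT} for convex domains, and in the recent preprint \cite{Zh} in general. In \cite{KL}, the planar result is extended to surfaces with curvature bounded above by a nonnegative constant.

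In \cite{CKL}, the authors ask whether the geodesic disc maximizes $\lambda_\beta$ among smooth simply connected domains of $\HH$ with given perimeter. For horospherically convex domains of hyperbolic space, this question is studied in \cite{CL}. The proof of \cite{AFK} does not carry over to $\HH$. Indeed, the boundary of a simply connected domain has total curvature $2\pi+|\Omega|$, so its inner parallel curves start by shrinking more slowly than those of the disc with the same perimeter.

\medskip
Our aim is to answer this question for every $\beta$. We write $B_R$ for a geodesic disc of radius $R$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $\beta\ge 2/3$ and $R>0$. For each bounded connected Lipschitz domain $\Omega\subset\HH$ with $|\partial\Omega|=|\partial B_R|$, we have
$$\lambda_\beta(\Omega)\le\lambda_\beta(B_R),$$
with equality only if $\Omega$ is a geodesic disc.
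\item[(ii)] The value $2/3$ is sharp. If $0<\beta<2/3$, then for each large enough $R$ there exist convex domains $\Omega_\epsilon$ with analytic boundary, converging smoothly to $B_R$ as $\epsilon\to0$, such that $|\partial\Omega_\epsilon|=|\partial B_R|$ and $\lambda_\beta(\Omega_\epsilon)>\lambda_\beta(B_R)$.
\end{enumerate}
\end{theorem}

Note that (i) does not require $\Omega$ to be simply connected. The boundary of $\Omega_\epsilon$ has curvature close to $\coth R>1$, so in dimension two the inequality fails even among horospherically convex domains. Moreover, $|\Omega_\epsilon|<|B_R|$ and $\lambda_\beta(B_R)$ increases with $R$. Thus, for $\beta<2/3$, large discs are not maximizers among convex domains of given area either.

\medskip
Our strategy has a parallel in the work of Colbois and Verma \cite{CV} on Steklov eigenvalues of submanifolds of revolution. They bound the size of the level sets of the distance to the boundary by that of an explicit model, and use the monotonicity of the energy to pass to this model. They then find the sharp constant by separating variables and letting the radius tend to infinity. Comparisons of this kind originate in the parallel coordinates of Payne and Weinberger \cite{PW}, which are used in \cite{FK,AFK}.

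We make the comparison for the distance to the boundary \emph{with a variable starting level} (Proposition \ref{comparison}). This replaces the total curvature by a weighted one. Part (i) will then follow from a lower bound on the weighted total curvature (Proposition \ref{curvature}), in which the weight depends on the distance to the centre of a Bonnesen annulus.

\medskip
Section \ref{general} contains the general facts that we need on the Robin problem and on convex curves. Section \ref{discs} is devoted to geodesic discs, and Theorem \ref{main} is proved in Section \ref{proof}.

\section{General facts about the Robin problem and convex curves}\label{general}
For $\kappa>0$, we set
$$Q_\Omega(v)=\int_\Omega\left(|\nabla v|^2+\kappa^2v^2\right)-\beta\int_{\partial\Omega}v^2 .$$
By \eqref{min}, if $Q_\Omega(v)\le0$ for some $v\neq0$, then $\lambda_\beta(\Omega)\le-\kappa^2$. The same holds with strict inequalities. A \emph{convex body} is a compact convex subset of $\HH$ with nonempty interior. By the Crofton formula, the perimeter of convex bodies increases with inclusion.

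\begin{prop}\label{hull}
Let $K$ be the closed convex hull of a bounded connected Lipschitz domain $\Omega$. Then $|\partial K|\le|\partial\Omega|$. If $\kappa\ge\beta$, then $Q_\Omega(v)\le Q_K(v)$ for each Lipschitz function $v$ on $K$.
\end{prop}

\begin{proof}
For $\tau>0$, let $Z=\overline\Omega\cup\{x\in K: v^2(x)\le\tau\}$. As $\Omega$ is connected, a geodesic which meets the interior of $K$ also meets $\Omega$, so it meets $\partial Z$ at least twice. The Crofton formula gives $|\partial K|\le|\partial Z|$ for almost every $\tau$. Hence, for almost every $\tau$,
$$|\partial K\cap\{v^2>\tau\}|\le|\partial\Omega\cap\{v^2>\tau\}|+|\{v^2=\tau\}\cap(K\setminus\Omega)| .$$
By the coarea formula, $\int_{\partial K}v^2\le\int_{\partial\Omega}v^2+\int_{K\setminus\Omega}|\nabla v^2|$. The first claim is the case $v=1$. The second follows from $\beta|\nabla v^2|\le|\nabla v|^2+\kappa^2v^2$.
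\end{proof}

In the rest of this section, $K$ is a smooth convex body which is not a disc. The next statement is the alternation property of Bonnesen's minimal annulus \cite{Bo}. We include a proof valid in $\HH$.

\begin{prop}\label{centre}
There is an interior point $o$ of $K$ such that the function $r=d(o,\cdot)$ takes at least four times on $\partial K$ each value strictly between $r_-=\min_{\partial K}r$ and $r_+=\max_{\partial K}r$.
\end{prop}

\begin{proof}
For $o\in K$, let $m(o)$ and $M(o)$ be the sets of points of $\partial K$ nearest to $o$ and farthest from $o$. They are compact and disjoint. It is enough to find $o$ such that $m(o)$ meets two components of $\partial K\setminus M(o)$.

Suppose that, for each $o$, the set $m(o)$ lies in a single component $I(o)$, which is an open arc. Since $m$ and $M$ are upper semicontinuous, each compact subarc of $I(o)$ is contained in $I(o')$ for $o'$ close to $o$. Using a partition of unity and barycentres with respect to arclength on $I(o)$, we get a continuous map $p:K\to\partial K$ with $p(o)\in I(o)$. For $o\in\partial K$ we have $o\in I(o)$, so moving along $I(o)$ gives a homotopy between $p|_{\partial K}$ and the identity. This is impossible, because $K$ is contractible.
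\end{proof}

We fix such a point $o$, and we write
$$|\partial K|=2\pi S,\qquad S=\sinh R,\qquad C=\coth R .$$
Let $s$ be the arclength on $\partial K$, let $k$ be the geodesic curvature, and let $\av{\cdot}$ denote the mean value on $\partial K$. Define $\eta\in(-\pi/2,\pi/2)$ by $r'=\sin\eta$. In polar coordinates centred at $o$, we have
\begin{equation}\label{polar}
\eta'=\coth r\cos\eta-k,\qquad \int_{\partial K}\frac{\cos\eta}{\sinh r}\,ds=2\pi .
\end{equation}
We will use the even function $\Theta(p)=\sqrt{1-p^2}+p\arcsin p-1$. Since $\Theta(0)=\Theta'(0)=0$ and $\Theta''(p)=(1-p^2)^{-1/2}$, it satisfies
\begin{equation}\label{Theta}
\Theta(p)\ge p^2/2,\qquad \Theta(\ell p)\le\ell^2\,\Theta(p)\quad\text{for }0\le\ell\le1 .
\end{equation}

\begin{prop}\label{curvature}
With $\xi=r+R$, we have
$$\int_{\partial K}(k-C)\sinh\xi\,ds\ \ge\ \int_{\partial K}\frac{3\cosh\xi+1}{4}\,\Theta(\sin\eta)\,ds .$$
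\end{prop}

\begin{proof}
We start with a variant of the analytic Blaschke--Santal\'o inequality of \cite{CHLYZ}. Let $z>0$ be a Lipschitz function on $\partial K$ with minimum $p$ and maximum $q$, which takes each value of $(p,q)$ at least four times. Then
\begin{align*}
\av{\frac{S^2z'^2}{4z}+\frac{(z-p)(q-z)}{z}}&\ge S\av{|z'|\frac{\sqrt{(z-p)(q-z)}}{z}}\\
&\ge\frac2\pi\int_p^q\frac{\sqrt{(z-p)(q-z)}}{z}\,dz=(\sqrt q-\sqrt p)^2 .
\end{align*}
We expand the product and use $2\sqrt{pq}-pq\av{1/z}\le\av{1/z}^{-1}$ to obtain
\begin{equation}\label{santalo}
\av z\le\av{\frac{S^2z'^2}{4z}}+\av{\frac1z}^{-1}.
\end{equation}

If $\av{S/\sinh r}\le2$, we take $z=\sinh r$. Otherwise we take $z=\max(\sinh r,z_1)$, with the constant $z_1$ chosen so that $\av{S/z}=2$. Here $z_1<\sinh r_+$, because $r_+\ge R$. In both cases, Proposition \ref{centre} allows us to apply \eqref{santalo}, and $z'^2\le(1+z^2)\sin^2\eta$, with $z'=0$ where $z\ne\sinh r$. Setting $X=\av{S/z}$ and $Y=\av{(S/z)\sin^2\eta}$, we get
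$$\av{\sinh r}\le\frac{S^2}{4}\av{\sinh r\sin^2\eta}+S\left(\frac Y4+\frac1X\right).$$
In the first case, \eqref{polar} says that $\av{(S/z)\cos\eta}=1$. Hence $1\le X\le2$, and $Y\le2(X-1)$ since $\sin^2\eta\le2(1-\cos\eta)$. In the second case, $Y\le X=2$. So we always have $Y/4+1/X\le1$. Using \eqref{Theta} and $2S\sinh r\le\cosh\xi-1$, we conclude that
\begin{equation}\label{mean}
\frac1S\int_{\partial K}(\sinh r-S)\,ds\le\int_{\partial K}\frac{\cosh\xi-1}{4}\,\Theta(\sin\eta)\,ds .
\end{equation}

Finally, $\sinh\xi\coth r=\cosh\xi+S/\sinh r$. By \eqref{polar} and an integration by parts,
$$\int_{\partial K}k\sinh\xi\,ds=2\pi S+\int_{\partial K}\cosh\xi\,(\cos\eta+\eta\sin\eta)\,ds .$$
Since $C\sinh\xi=\cosh\xi+\sinh r/S$, this gives
$$\int_{\partial K}(k-C)\sinh\xi\,ds=\int_{\partial K}\cosh\xi\ \Theta(\sin\eta)\,ds-\frac1S\int_{\partial K}(\sinh r-S)\,ds,$$
and the result follows from \eqref{mean}.
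\end{proof}

\section{Geodesic discs of the hyperbolic plane}\label{discs}

\subsection{The lowest eigenvalue and its eigenfunction}
We write the metric as $dr^2+\sinh^2r\,d\theta^2$, and $\Delta=\operatorname{div}\operatorname{grad}$. Let $a>0$ and $\kappa^2=a(a+1)$. The regular radial solution of $\Delta u=\kappa^2u$ is the Legendre function
\begin{equation}\label{legendre}
u(r)=\frac1\pi\int_0^\pi(\cosh r+\sinh r\cos\theta)^a\,d\theta .
\end{equation}
We put
$$t=u'/u,\qquad y=t'\sinh^2r,\qquad c=\coth r .$$
Then $t(0)=0$ and $t'=\kappa^2-t^2-ct$. Differentiating, we find
\begin{equation}\label{ode}
y'=t-(2t-c)y,\qquad \left(\frac{u^2y}{\sinh r}\right)'=\frac{uu'}{\sinh r},\qquad \left(\frac{u^2y'}{\sinh r}\right)'=-\frac{2u^2y^2}{\sinh^3r}.
\end{equation}
The second identity shows that $y>0$, so $t$ increases from $0$ to $a$. By the third one, either $y'>0$ on $(0,\infty)$, or there is $R_0$ such that $y'>0$ on $(0,R_0)$ and $y'<0$ on $(R_0,\infty)$. In the first case we set $R_0=\infty$.

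For fixed $R$, the number $t(R)$ increases from $0$ to $\infty$ with $a$. So there is a unique $a=a(R)>\beta$ with $t(R)=\beta$, and since $u$ is positive,
$$\lambda_\beta(B_R)=-\kappa^2=-a(a+1).$$
As $R$ increases to infinity, $a(R)$ strictly decreases to $\beta$. In particular, $\lambda_\beta(B_R)$ is strictly increasing in $R$.

\begin{prop}\label{radial}
If $2/3\le a\le1$, then $c+t/y\ge2a$ and $R_0=\infty$. If $a>1$, then $y\le1$, the function $c+t$ is nonincreasing, and $c+t\ge2$. In both cases, $y\le t\sinh r\cosh r$.
\end{prop}

\begin{proof}
Let $T=\tanh r$. The positive function $g=u'/\sinh r$ satisfies $(g'\sinh^3r)'=(\kappa^2-2)g\sinh^3r$, so $g'$ has the sign of $a-1$.

Suppose that $a>1$. Since $t=T$ for $a=1$, we have $t\ge T$, and so $c+t\ge2$. The function $ug/\cosh r$ is increasing, so the second identity of \eqref{ode} gives $u^2y/\sinh r\le ugT$. That is, $y\le tT\le t\sinh r\cosh r$. At a point where $y>1$, we would have $t>c$ and $y'<c-t<0$. As $y(0)=0$, there is no such point. Finally, $(c+t)'=(y-1)/\sinh^2r\le0$.

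Suppose now that $2/3\le a\le1$. From $g'/g=t+t'/t-c\le0$, we get $y\le t\sinh r\cosh r$. Expanding \eqref{legendre} gives $u=\Phi(T^2)\cosh^ar$, where $\Phi(z)={}_2F_1(-\frac a2,\frac{1-a}2;1;z)$. All Taylor coefficients of $\Phi$ but the first are nonpositive. With Gauss's summation formula, we obtain
$$-\frac{2\Phi'}{\Phi}\le-\frac{2\Phi'(1)}{\Phi(1)}=\frac{a(1-a)}{2a-1}=:\gamma .$$
Hence $t\ge Tm$, where $m=a-\gamma\delta$ and $\delta=1-T^2$.

To prove $c+t/y\ge2a$, we may assume that $2aT>1$. Then $\gamma\delta\le(1-a)\frac{2a+1}{4a}\le1-a$, so that $m\ge2a-1\ge1-a$. The required inequality is equivalent to
$$t^2+ct+\frac{t}{(2a-c)\sinh^2r}-\kappa^2\ge0 .$$
The left-hand side is at least
\begin{align*}
&(1-\delta)m^2+m+\frac{m\delta}{2aT-1}-a^2-a\\
&\qquad=\delta^2\left(\gamma^2T^2+2a\gamma-\frac{\gamma}{2a-1}\right)+\frac{2am\delta(1-T)}{(2aT-1)(2a-1)}\\
&\qquad\ge\frac{a\delta^2\big(m-(1-a)\big)}{(2a-1)^2}\ \ge\ 0,
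\end{align*}
where we used $2(1-T)\ge\delta$. It follows that $y'/y=c+t/y-2t\ge2(a-t)>0$.
\end{proof}

\subsection{A profile for the test functions}
In this subsection, $\beta\ge2/3$, $R>0$, $a=a(R)$, $S=\sinh R$ and $C=\coth R$. Let $R_1=\max(R,R_0)$. We define a $C^1$ function $\varphi$ on $[0,\infty)$ by
$$\varphi(f)=u(f)\quad\text{if }f\le R_1,\qquad \varphi(f)=u(R_1)\exp\big(t(R_1)(f-R_1)\big)\quad\text{if }f\ge R_1 .$$
The energy density $e=\varphi'^2+\kappa^2\varphi^2$ is increasing. We set
$$b(f)=\int_0^fe(\tau)\sinh(f-\tau)\,d\tau,\qquad \mu=\frac{b'}b,\qquad D=b'-Cb-\beta\varphi^2 .$$

\begin{prop}\label{profile}
If $R\le R_0$, then for each $f>0$,
$$D(f)\le0,\qquad \mu(f)\ge\max\left\{\tfrac43,\ (1+\sech^2f)\coth f\right\}.$$
If $R>R_0$, then $\beta>C$, $\mu\ge\beta+C$ and
$$D(f)\le\frac{A}{S^2}\left(\sqrt{b(f)}-\sqrt{b(R)}\right)^2,\qquad A=\frac{4(\beta-C)}{(\beta+C)(2\beta+C)} .$$
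\end{prop}

\begin{proof}
The function $b$ is the solution of $b''-b=e$ with $b(0)=b'(0)=0$. By \eqref{ode}, we have on $(0,R_1]$
\begin{equation}\label{inside}
b=u^2y,\qquad\mu=c+\frac ty=2t+\frac{y'}y,\qquad D(f)=u^2(f)\int_R^f\frac{y(x)-y(f)}{\sinh^2x}\,dx .
\end{equation}
On $[R_1,\infty)$, the function $q=b'-2t(R_1)b$ satisfies $q''=q$. At $R_1$, we have $q=u^2y'$ and $q'=cq$. Thus
\begin{equation}\label{outside}
b'(f)-2t(R_1)b(f)=(u^2y')(R_1)\,\frac{\sinh f}{\sinh R_1}\qquad\text{for }f\ge R_1 .
\end{equation}

Suppose that $R\le R_0$. On $(0,R_0]$, the claims follow from \eqref{inside} and Proposition \ref{radial}. Beyond $R_0$, \eqref{outside} shows that $b$ is proportional to $\varphi^2$. So $\mu$ and $D/\varphi^2$ are constant there, and the claims persist.

Suppose that $R>R_0$, so that $a>1$ and $R_1=R$. From $y'(R)<0$ and $y(R)\le1$, we get $0<-y'(R)\le\beta-C$. On $(0,R]$, we have $\mu\ge c+t\ge\beta+C$. On $[R,\infty)$, \eqref{outside} gives $b'<2\beta b$ and $b''<2\beta b'$. In particular, $e/b$ increases there. Since $\kappa^2=\beta^2+\beta C+y(R)/S^2$, we get on this interval
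$$\mu'+\mu^2=1+\frac eb\ge C^2+\frac{2\beta^2+\beta C}{y(R)}>(\beta+C)^2 .$$
Hence $\mu\ge\beta+C$ everywhere.

To bound $D$, we use the elementary inequality
\begin{equation}\label{log}
z-1-\log z\le2(\sqrt z-1)^2\qquad\text{for }z\ge1 .
\end{equation}
Let $f\ge R$. We have $D(R)=D'(R)=0$, and a direct computation gives
$$D''-D=\frac{-y'(R)}{S^2}\,\varphi^2\le\frac{\beta-C}{S^2\beta(2\beta+C)}\,e .$$
The bound on $D(f)$ follows, since
\begin{align*}
\int_R^fe(x)\sinh(f-x)\,dx&\le b(f)-b(R)-b'(R)(f-R)\le2\beta\int_R^f\big(b-b(R)\big)\\
&\le\frac{2\beta}{\beta+C}\int_R^f\big(b-b(R)\big)\frac{b'}b\le\frac{4\beta}{\beta+C}\left(\sqrt{b(f)}-\sqrt{b(R)}\right)^2 .
\end{align*}

Let $R_0\le f\le x\le R$. On $[R_0,R]$ we have $y'/y=\mu-2t\ge C-\beta$. We also have $t\ge c$, because $y'\le0$ and $y\le1$, and so $\mu\ge2c$. Therefore
$$1-\frac{y(x)}{y(f)}\le(\beta-C)(x-f)\le\frac{\beta-C}{\beta+C}\log\frac{b(x)}{b(f)},\qquad\frac{S^2}{\sinh^2x}\le\frac{b(R)}{b(x)} .$$
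With $z=b(R)/b(f)$, formula \eqref{inside} gives
$$\frac{S^2D(f)}{b(f)}\le\frac{\beta-C}{(\beta+C)^2}\int_f^R\frac{b(R)\,b'(x)}{b^2(x)}\log\frac{b(x)}{b(f)}\,dx=\frac{\beta-C}{(\beta+C)^2}(z-1-\log z).$$
By \eqref{log}, this is at most $A(\sqrt z-1)^2$. Finally, for $f<R_0$, \eqref{inside} shows that $(D/b)(f)\le(D/b)(R_0)$, while $z$ is larger at $f$ than at $R_0$. So the bound also holds in this case.
\end{proof}

\subsection{Perturbations of large discs}
For $j=1,2$, let $u_j(r)\cos j\theta$ be a regular solution of $\Delta v=\kappa^2v$, with $u_j>0$ on $(0,\infty)$. Let $d_j=u_j'/u_j-t$. From $(uu_jd_j\sinh r)'=j^2uu_j/\sinh r$, we get
\begin{equation}\label{dj}
d_j>0,\qquad d_j'=\frac{j^2}{\sinh^2r}-(2t+c+d_j)\,d_j .
\end{equation}
One can take $u_1=u'$, so that $d_1=t'/t$.

\begin{prop}\label{perturbation}
Let $\beta>0$, $R>0$ and $a=a(R)$. Suppose that
$$\Lambda=\beta t'-\frac{t'^2}{d_2}-\frac{3(\beta+t'\tanh R)}{2S^2}>0,$$
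where the functions are evaluated at $R$. Then there are domains $\Omega_\epsilon$ as in Theorem \ref{main} (ii).
\end{prop}

\begin{proof}
Let $x(\theta)=\cos2\theta$ and $\Omega_\epsilon=\{r<R+\epsilon x(\theta)+m(\epsilon)\}$. By the implicit function theorem, we can choose $m(\epsilon)$ so that $|\partial\Omega_\epsilon|=2\pi S$. Expanding $\int_0^{2\pi}(\sinh^2r+r_\theta^2)^{1/2}d\theta$, we find
$$m(\epsilon)=m_0\epsilon^2+O(\epsilon^3),\qquad m_0=-\frac C4-\frac{3\tanh R}{4S^2}.$$
For small $\epsilon$, the domain $\Omega_\epsilon$ is convex. Define $u_4$ and $d_4>0$ in the same way as $u_2$ and $d_2$, and consider
$$U=u(r)\left(1+\epsilon q_2(r)\cos2\theta+\epsilon^2q_4(r)\cos4\theta\right),$$
where $q_j$ is a constant multiple of $u_j/u$. Then $\Delta U=\kappa^2U$, and $U>0$ on $\overline{\Omega_\epsilon}$ for small $\epsilon$. With $V=\log U$, we have on $\partial\Omega_\epsilon$
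$$\frac{\partial_\nu U}U=\frac{V_r-r_\theta V_\theta/\sinh^2r}{(1+r_\theta^2/\sinh^2r)^{1/2}}=\beta+\epsilon(t'+d_2q_2)x+\epsilon^2W(\theta)+O(\epsilon^3),$$
where
$$W=t'm_0+\left(\frac{t''}2+q_2''-q_2q_2'\right)x^2-\left(q_2+\frac\beta2\right)\frac{x_\theta^2}{S^2}+d_4q_4\cos4\theta$$
and the radial functions are evaluated at $R$. We choose $q_2(R)=-t'/d_2$, and we choose $q_4(R)$ so that $W$ is constant. At $R$, we then have
$$t''=\frac\beta{S^2}-(2\beta+C)t',\qquad q_2'=-t',\qquad q_2''=\frac{4q_2}{S^2}+(2\beta+C)t'.$$
The mean values of $x^2$ and $x_\theta^2$ are $1/2$ and $2$, so $W=\Lambda/2$. Thus $\partial_\nu U>\beta U$ on $\partial\Omega_\epsilon$ for small $\epsilon\neq0$. If $v>0$ is the first Robin eigenfunction of $\Omega_\epsilon$, Green's formula gives
$$\big(\lambda_\beta(\Omega_\epsilon)+\kappa^2\big)\int_{\Omega_\epsilon}Uv=\int_{\partial\Omega_\epsilon}(\partial_\nu U-\beta U)v>0.\qedhere$$
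\end{proof}

\begin{prop}\label{large}
If $0<\beta<2/3$, then $\Lambda>0$ for each large enough $R$.
\end{prop}

\begin{proof}
By \eqref{dj}, the functions $z_1=1/\sinh r-d_1$ and $z_2=d_2-2d_1$ satisfy
\begin{align*}
z_1'+\left(2t+c+d_1+1/\sinh r\right)z_1&=2t/\sinh r,\\
z_2'+(2t+c+d_2+2d_1)z_2&=2\left(1/\sinh^2r-d_1^2\right).
\end{align*}
As $r\to0$, we have $d_j\sim j/r$, so $z_1$ and $z_2$ multiplied by their integrating factors tend to $0$. Hence $d_1\le1/\sinh r$, and then $d_2\ge2d_1$. The argument used for $z_1$ also gives $d_2\le2/\sinh r$.

The functions $E_j=d_j\sinh^2r$ satisfy
$$E_j'=j^2-(2t-c+d_j)E_j,\qquad 0<E_j\le j\sinh r .$$
On $[0,R]$, the function $t$ is at most $\beta$. It is at least the corresponding function for $a=\beta$, which does not depend on $R$ and tends to $\beta$ at infinity. So for each $\delta>0$ there is $r_\delta$, independent of $R$, such that $2t-c+d_j$ is within $\delta$ of $2\beta-1$ on $[r_\delta,R]$. It follows that, as $R\to\infty$,
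$$E_j(R)\to\frac{j^2}{2\beta-1}\quad\text{if }\beta>\frac12,\qquad E_j(R)\to\infty\quad\text{if }\beta\le\frac12 .$$
Since $t'(R)=\beta d_1(R)$, we have
$$\frac{S^2\Lambda}\beta=\beta E_1\left(1-\frac{d_1}{d_2}\right)-\frac32(1+d_1\tanh R).$$
This tends to $+\infty$ if $\beta\le1/2$, and to $\dfrac{3(2-3\beta)}{4(2\beta-1)}>0$ if $1/2<\beta<2/3$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Comparison of level sets}
In this subsection, $\beta\ge2/3$ and $K$ is a smooth strictly convex body with perimeter $2\pi\sinh R$. We take $a=a(R)$, and $\varphi$, $e$, $b$, $\mu$, $D$ are the functions defined in Section \ref{discs}.

Let $f>0$ be a $C^2$ function on $\partial K$ whose Lipschitz constant, for the distance of $\HH$, is less than $1$. For $x\in\HH$ and $p\in\partial K$, we set
$$\chi_x(p)=f(p)-d(x,p),\qquad\psi(x)=\max_{\partial K}\chi_x .$$
The function $\psi$ is $1$-Lipschitz and equals $f$ on $\partial K$. When $f$ is constant, its level sets in $K$ are the inner parallel curves.

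\begin{prop}\label{comparison}
Suppose that
\begin{enumerate}
\item[(A)] $\max\chi_x\ge0$ for each $x\in K$;
\item[(B)] $\min\chi_x\le0$ for each $x\in\HH$.
\end{enumerate}
Then
$$Q_K(\varphi\circ\psi)\le\int_{\partial K}\Big(b'(f)\,\Theta(f')-b(f)(k-C)+D(f)\Big)\,ds .$$
\end{prop}

\begin{proof}
Write $f'=\sin\omega$ with $|\omega|<\pi/2$. Let $P(s,\rho)$, $\rho>0$, be the unit speed geodesic which leaves the point $p(s)\in\partial K$ in the direction $-\cos\omega\,\nu-\sin\omega\,p'(s)$. The signed Jacobian of $P$ is
$$J(s,\rho)=\cos\omega\cosh\rho-(k+\omega')\sinh\rho .$$
For $x\notin\partial K$, let $\Gamma_x$ be the set of $p\in\partial K$ such that $x$ and $K$ lie in the same closed half-plane bounded by the tangent at $p$. We have $x=P(s,\rho)$ exactly when $p(s)\in\Gamma_x$ is a critical point of $\chi_x$ and $\rho=d(x,p(s))$. At such a point,
$$\chi_x=f-\rho,\qquad\chi_x''=-\frac{\cos\omega}{\sinh\rho}\,J .$$
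Fix $\tau\ge0$. For almost every $x$, these critical points are nondegenerate and their values differ from $\tau$. Let $n(x)$ be the number of local maxima minus the number of local minima among those with $\chi_x>\tau$. The area formula gives
$$\int_{\HH}n=\iint_{0<\rho<f(s)-\tau}J\,d\rho\,ds .$$

If $x$ is interior to $K$, then $\Gamma_x=\partial K$. By (B), the components of $\{\chi_x>\tau\}$ are open arcs, and each contributes $1$ to $n(x)$. Thus $n(x)\ge0$, and $n(x)\ge1$ if $\psi(x)>\tau$.

If $x\notin K$, then $\Gamma_x$ is the closed arc on the far side of $K$ between the two tangents from $x$. Since $|f'|<1$, the function $\chi_x$ decreases when one enters $\Gamma_x$ from either endpoint. So a component of $\Gamma_x\cap\{\chi_x>\tau\}$ contributes $1$ to $n(x)$ if it contains no endpoint, and $0$ if it contains one. It cannot contain both. Indeed, each $\tilde p\in\partial K\setminus\Gamma_x$ lies on a segment from $x$ to some $p\in\Gamma_x$, and then $\chi_x(\tilde p)\ge\chi_x(p)$; we would get $\chi_x>\tau$ on all of $\partial K$, contrary to (B). Thus $n(x)\ge0$.

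We have proved that, for each $\tau\ge0$,
$$|K\cap\{\psi>\tau\}|\le\iint_{0<\rho<f(s)-\tau}J\,d\rho\,ds .$$
Since $|\nabla\psi|=1$ almost everywhere in $K$, condition (A) gives $\psi>0$ almost everywhere in $K$. As $e$ is positive and increasing, we obtain
$$\int_Ke(\psi)\le\int_{\partial K}\int_0^fe(f-\rho)J\,d\rho\,ds=\int_{\partial K}\Big(b'(f)\cos\omega-b(f)(k+\omega')\Big)ds .$$
An integration by parts replaces $-b(f)\omega'$ by $b'(f)\,\omega\sin\omega$. It remains to subtract $\beta\int_{\partial K}\varphi^2(f)\,ds$.
\end{proof}

\begin{prop}\label{convex}
Suppose that $K$ is not a disc, and let $r_\pm$ be as in Proposition \ref{centre}. There is a Lipschitz function $v\ge1$ on $K$ such that
$$Q_K(v)\le-\delta\,(r_+-r_-)^2 .$$
The constant $\delta>0$, as well as upper bounds for $v$ and $|\nabla v|$, can be chosen uniformly for $R$ in a compact subset of $(0,\infty)$.
\end{prop}

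\begin{proof}
For $r_0\in[r_-,r_+]$, we define a function $F$ on $[0,\infty)$ by
$$b(F(r))=N\sinh\xi,\qquad\xi=r+R,\qquad N=\frac{b(R)}{\sinh(r_0+R)} .$$
Then $F(r_0)=R$ and $F'=\coth\xi/\mu(F)>0$. We set $A=0$ if $R\le R_0$; otherwise $A$ is given by Proposition \ref{profile}. We claim that
\begin{equation}\label{key}
F'+\frac{\pi^2A}8\coth\xi<\frac{3+\sech\xi}4,
\end{equation}
with a gap which is uniform for bounded $\xi$.

Let $R\le R_0$. By Proposition \ref{profile}, $b/\sinh$ is increasing. As $b(F)/b(R)\le\sinh\xi/S$, we get $F\le\xi$. If $\cosh\xi\le2$, then
$$F'\le\frac1{1+\sech^2\xi}\le\frac45<\frac78\le\frac{3+\sech\xi}4 .$$
If $\cosh\xi\ge2$, we use $F'\le\frac34\coth\xi$. Then \eqref{key} follows from $3\exp(-\xi)\le3(2-\sqrt3)<\sqrt3/2\le\tanh\xi$.

Let $R>R_0$, and put $x=\beta/C>1$. Since $\coth\xi\le C$ and $\pi^2<10$, the left-hand side of \eqref{key} is at most
$$\frac1{x+1}+\frac{5(x-1)}{(x+1)(2x+1)}=\frac34-\frac{6x^2-19x+19}{4(x+1)(2x+1)}<\frac34 .$$
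This proves \eqref{key}. In particular, $f=F(r)$ has Lipschitz constant less than $1$ on $\partial K$.

\medskip
We now choose $r_0$. For $r_0=r_-$ we have $f\ge R$, and (A) holds because $K$ contains no disc of radius larger than $R$. For $r_0=r_+$ we have $f\le R$, and (B) holds because $K$ lies in no disc of radius smaller than $R$. Both conditions are closed in $r_0$.

Moreover, they cannot fail together. Otherwise there would be $x\in K$ and $x'\in\HH$ with $d(x',p)<f(p)<d(x,p)$ for each $p\in\partial K$. This is false at the point where the ray from $x'$ through $x$ leaves $K$. As $[r_-,r_+]$ is connected, (A) and (B) both hold for some $r_0$. We fix this value and set $v=\varphi\circ\psi$.

\medskip
Let us estimate the three terms of Proposition \ref{comparison}. We have $f'=F'\sin\eta$ and $b'(F)F'=N\cosh\xi$, so \eqref{Theta} gives
$$b'(f)\,\Theta(f')\le NF'\cosh\xi\ \Theta(\sin\eta).$$
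The second term is bounded by Proposition \ref{curvature}. For the third one, let $h=\sqrt{b(f)}=\sqrt{N\sinh\xi}$. Proposition \ref{centre} gives $4(\max h-\min h)\le\int_{\partial K}|h'|\,ds$, and $\sqrt{b(R)}$ is a value of $h$. By Proposition \ref{profile}, the Cauchy--Schwarz inequality and \eqref{Theta},
\begin{align*}
\int_{\partial K}D(f)\,ds&\le\frac A{S^2}\,\frac{(2\pi S)^2}{16}\int_{\partial K}h'^2\,ds\\
&\le\frac{\pi^2A}8N\int_{\partial K}\coth\xi\cosh\xi\ \Theta(\sin\eta)\,ds .
\end{align*}
Altogether,
$$Q_K(v)\le N\int_{\partial K}\left(F'+\frac{\pi^2A}8\coth\xi-\frac{3+\sech\xi}4\right)\cosh\xi\ \Theta(\sin\eta)\,ds .$$
We conclude with \eqref{key} and
$$\int_{\partial K}\Theta(\sin\eta)\,ds\ge\frac12\int_{\partial K}r'^2\,ds\ge\frac{4(r_+-r_-)^2}{\pi S}.$$
The uniformity follows from $r_+\le\pi S$, $f\le R+\pi S$ and $0\le\varphi'\le a\varphi$.
\end{proof}

\subsection{Conclusion}
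\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from Propositions \ref{perturbation} and \ref{large}.

For (i), let $K$ be the closed convex hull of $\Omega$. By Proposition \ref{hull}, we have $|\partial K|=2\pi\sinh R'$ with $R'\le R$. We take $\kappa^2=-\lambda_\beta(B_{R'})>\beta^2$. If $K$ is a disc, its first eigenfunction $v$ satisfies $Q_K(v)=0$.

If $K$ is not a disc, we choose smooth strictly convex bodies $K_i\supset K$ which converge to $K$ in the Hausdorff distance; this can be done in the Klein model. The length measures of $\partial K_i$ converge weakly to that of $\partial K$. In particular, the values of $\kappa$ associated with $K_i$ converge to $\kappa$. Since $K$ is not a disc, the differences $r_+-r_-$ associated with $K_i$ stay bounded away from $0$ for large $i$.

The functions $v_i$ given by Proposition \ref{convex} are uniformly bounded and uniformly Lipschitz. So a subsequence converges, uniformly and weakly in $H^1(K)$, to a Lipschitz function $v\ge1$, and
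$$Q_K(v)\le\liminf_{i\to\infty}Q_{K_i}(v_i)<0 .$$

In both cases, Proposition \ref{hull} gives $Q_\Omega(v)\le Q_K(v)\le0$. Therefore
$$\lambda_\beta(\Omega)\le\lambda_\beta(B_{R'})\le\lambda_\beta(B_R).$$
If equality holds, then $K$ is a disc and $R'=R$. Each point of $\partial K$ is an extreme point of $K$, so $\partial K\subset\partial\Omega$. These two sets have the same length and $\Omega$ is Lipschitz, so $\Omega$ is the interior of $K$.
\end{proof}

\end{document}
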